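# The central extension of the knot n-quandle: integral homology in all degrees

Claude

*Autonomous unpublished manuscript*

**Abstract.** Inoue proved that the knot quandle of a twist-spun trefoil is a central extension of a Schläfli quandle. Tanaka and Taniguchi extended this to a universal central extension $Q(\tau^nK)\to Q_n(K)$ for every knot $K$, which determines the second homology of both quandles. We determine the integral quandle homology of both quandles in every degree, for every knot $K$ and every $n\ge2$. For the Schläfli quandle of $\{3,n\}$ with $n\ge 6$ the groups are free and their ranks are the Fibonacci numbers. For its central extension the ranks are the Padovan numbers.

## 1. Introduction

### Previous results

Let $K\subset S^3$ be an oriented knot and $n\ge2$. Write $Q(\tau^nK)$ for the knot quandle of the $n$-twist spin of $K$. Write $Q_n(K)$ for the knot quandle of $K$ modulo the relations $x*^ny=x$.

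Let $M$ be the $n$-fold cyclic branched cover of $K$, based at a point of the branch circle, and put $\pi=\pi_1(M)$. Let $\varphi\in\operatorname{Aut}\pi$ be induced by the canonical deck transformation, and let $l\in\pi$ be the class of the branch circle. Put $L=\langle l\rangle$ and $d=|L|\le\infty$.

Inoue [I2] proved that $Q(\tau^n3_1)$ is a central extension of the Schläfli quandle $X_n$ of the tessellation $\{3,n\}$. The strongest generalization I know is due to Tanaka and Taniguchi [TT]. They showed that $X_n\cong Q_n(3_1)$ and, building on [I1], proved the following.

**(K1)** [TT, §§3–5] $Q(\tau^nK)$ is the set $\pi$ with $x*y=\varphi(xy^{-1})y$, and $Q_n(K)$ is its quotient $L\backslash\pi$. The projection is a central extension by $L$ and a universal covering. Thus $H_2^Q(Q(\tau^nK))=0$ and $H_2^Q(Q_n(K))\cong L$.

**(K2)** [TT, §5] Let $K$ be prime. Then $d=1$ exactly when $n=2$ and $K$ is a 2-bridge knot; in that case $\pi$ is cyclic of odd order. One has $1<d<\infty$ exactly for the *exceptional* pairs in the table, up to mirror image. In all other cases $\pi$ and $L$ are infinite.

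| $n$ | $K$ | $N$ | $d$ | $q$ | $g$ |
|---|---|---|---|---|---|
| 2 | Montesinos, type $(2,3,3)$ | $8\det K$ | 2 | $4\det K$ | 1 |
| 2 | Montesinos, type $(2,3,5)$ | $120\det K$ | 4 | $30\det K$ | 2 |
| 3 | $3_1$ | 8 | 2 | 4 | 2 |
| 4 | $3_1$ | 24 | 4 | 6 | 1 |
| 5 | $3_1$ | 120 | 10 | 12 | 2 |
| 3 | $5_1$ | 120 | 6 | 20 | 2 |

Here $N$ is the order of $\pi$ and $q=N/d$. The last column is our addition: we define $g=d$ if $q\equiv1\pmod n$, and $g=d/n$ otherwise. Note that $g$ divides $q$ in every row.

In higher degrees, Nosaka [N2] recently realized the rack space of a connected quandle as a homotopy fibre. He computed all homology groups of the tetrahedral quandle $X_3$ and of the regular cyclic Alexander quandles. The latter include the odd dihedral quandles, which are the quandles $Q_2(K)$ of 2-bridge knots; see [N2] for earlier work of Nosaka and Ishikawa on that case. The computations in [N2] concern finite quandles, at primes not dividing the order of a point stabilizer in the inner automorphism group. For our quandles this excludes every prime dividing $n$.

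### New results

Let $A$ be a graded abelian group that is finitely generated in each degree, and let $b_k$ be the rank of $A_k$. For a prime power $u>1$, let $c_k(u)$ be the number of finite cyclic summands in the primary decomposition of $A_k$ whose order is divisible by $u$. Put
$$P_u(A)=\sum_k b_kt^k+(1+t)\sum_k c_k(u)t^k,\qquad P_\infty(A)=\sum_k b_kt^k .$$
Together these series determine $A$ up to isomorphism. For a quandle $X$, write $P_u(X)$ for the series of $\bigoplus_{k\ge1}H^Q_k(X;\mathbb Z)$. The symbol $[u|c]$ is $1$ if $u$ divides the positive integer $c$ and $0$ otherwise, with $[\infty|c]=0$.

Let $K_1,\dots,K_r$ be the prime summands of $K$, with corresponding groups $\pi_i$ of orders $N_i\le\infty$. Put
$$a=\#\{i:N_i=\infty\},\qquad s_u=\sum_{N_i<\infty}[u|N_i],\qquad D_u=1-t^2(1+t)\Big(a+\frac{s_u}{1-t+t^2}\Big).$$

**Theorem A.** *For every knot $K$ and every $n\ge2$, all quandle homology groups of $Q(\tau^nK)$ and $Q_n(K)$ are finitely generated. Let $u$ be a prime power or $\infty$.*

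1. *We have $P_u(Q(\tau^nK))=t/D_u$.*
2. *If $d=\infty$, then*
$$P_u(Q_n(K))=\frac{t(1+t)}{D_u-t^2},$$
*and the central extension $Q(\tau^nK)\to Q_n(K)$ induces a split injection on homology in every degree.*
3. *If $d<\infty$, and $u=\infty$ or $\gcd(u,d)=1$, then $P_u(Q_n(K))=t/D_u$.*
4. *If $d<\infty$, $u<\infty$ and $\gcd(u,d)>1$, then $K$ has exactly one exceptional summand. With $N,q,g$ taken from its row of the table,*
$$P_u(Q_n(K))=t\cdot\frac{1-t+[u|d]\,t+[u|\tfrac Ng]\,t^2}{1-t-[u|g]\,t^2-[u|q]\,t^3}.$$

In degree two this recovers the homology groups in (K1). For Inoue's extension it reads as follows. Define integer sequences by
$$\sum F_kt^k=\frac t{1-t-t^2},\qquad \sum p_kt^k=\frac t{1-t^2-t^3},\qquad \sum f_kt^k=\frac{t^3}{1-t-t^3},$$
$$\sum \alpha_kt^k=\frac1{1-t^2-t^3-t^4},\qquad \sum \beta_kt^k=\frac{t^2(1+t)}{1-t-t^2-t^3}.$$

**Corollary B.** *For all $k\ge2$ the homology groups are:*

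| $n$ | $H_k^Q(Q(\tau^n3_1))$ | $H_k^Q(X_n)$ |
|---|---|---|
| $3$ | $(\mathbb Z/8)^{f_k}$ | $(\mathbb Z/2)^{\beta_k-f_k}\oplus(\mathbb Z/4)^{f_k}$ |
| $4$ | $(\mathbb Z/24)^{f_k}$ | $(\mathbb Z/2)^{\alpha_k-1}\oplus\mathbb Z/\nu_k\oplus(\mathbb Z/3)^{f_k}$ |
| $5$ | $(\mathbb Z/120)^{f_k}$ | $(\mathbb Z/2)^{\beta_k-f_k}\oplus(\mathbb Z/12)^{f_k}\oplus\mathbb Z/5$ |
| $\ge6$ | $\mathbb Z^{p_k}$ | $\mathbb Z^{F_k}$ |

*Here $\nu_k=4$ for even $k$ and $\nu_k=8$ for odd $k$.*

By [I2], the first three rows concern the 16-, 24- and 600-cell quandles over the tetrahedral, octahedral and icosahedral quandles. The entry for $X_3$ is Nosaka's theorem [N2, Theorem B], which provides an independent check on part 4.

By [TT], $H_2^Q(Q_n(K))$ does not detect the unknot when $n=2$, and it is the same for all nontrivial knots when $n\ge6$. Degree three improves on both points.

**Corollary C.** *For every $n\ge2$,*
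$$H_3^Q(Q(\tau^nK))\cong\mathbb Z^a\oplus\bigoplus_{N_i<\infty}\mathbb Z/N_i ,$$
*and $H_3^Q(Q_n(K))=0$ if and only if $K$ is trivial. If $n\ge6$ and $K$ has $r\ge1$ prime summands, then the homology of $Q_n(K)$ is free with rank series $t/(1-t-rt^2)$. In particular $H_3^Q(Q_n(K))\cong\mathbb Z^{r+1}$.*

To my knowledge, the all-degree computations are new for every infinite quandle in Theorem A, and for the finite ones at the primes dividing $n$, apart from the dihedral and tetrahedral cases above. The facts (K1) and (K2) are used as input.

The model in §2 is a version, for the quandle complex, of Nosaka's model for the rack complex [N2, §2]. His proof builds on work of Clauwens and Mostovoy and also uses amalgamated products of simplicial groups. Loop space models for rack spaces of links go back to Wiest [W]. The main new step is in §5, where we replace an infinite-dimensional model by a 5-dimensional complex without inverting any prime.

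## 2. A homotopy model for quandle homology

The quandle complex $C^Q(X)$ of [CJKLS] is generated in degree $k$ by $X^k$, modulo the tuples with $x_i=x_{i+1}$ for some $i$. We take $C_0^Q=\mathbb Z$. The differential is
$$\partial(x_1,\dots,x_k)=\sum_i(-1)^i\big[(x_1,\dots,\widehat{x_i},\dots,x_k)-(x_1*x_i,\dots,x_{i-1}*x_i,x_{i+1},\dots,x_k)\big].$$

Let $\Gamma$ be a group and $m\in\Gamma$ an element of infinite order. Let $J\le\Gamma$ centralize $m$, with $J\cap\langle m\rangle=1$, and put $H=\langle m\rangle\times J$. For $x=H\gamma$ put $m_x=\gamma^{-1}m\gamma$. Then
$$X_J=H\backslash\Gamma,\qquad x*y=x\,m_y$$
is a quandle. Using the map $BH=S^1\times BJ\to B\Gamma$, define
$$Y_J=B\Gamma\cup_{S^1\times BJ}(D^2\times BJ),\qquad \Phi_J=\operatorname{hofib}(\{0\}\times BJ\to Y_J).$$
For the trivial subgroup we write $Y=B\Gamma\cup_mD^2$; the fibre is then $\Omega Y$.

**Proposition 2.1.** *For $k\ge0$ there is an isomorphism $H^Q_{k+1}(X_J)\cong H_k(\Phi_J)$, natural with respect to inclusions of subgroups $J$.*

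*Proof.* Let $R$ be the singular complex of the topological group $\mathbb R$. It is a contractible simplicial abelian group containing $\mathbb Z$ as a constant subgroup. Identify $1\in\mathbb Z$ with $m$. Define a simplicial group $\mathcal G$ and a simplicial right $\mathcal G$-set $S$ by
$$\mathcal G_j=\Gamma*_H(R_j\times J),\qquad S=\Gamma\backslash\mathcal G .$$
Let $o\in S_0$ be the trivial coset.

*Step 1: $|S|\simeq\operatorname{hofib}(B\Gamma\to Y_J)$.* For each $j$, the space $B\mathcal G_j$ is the homotopy pushout of $B\Gamma\leftarrow BH\to B(R_j\times J)$, because both homomorphisms are injective [B, Theorem II.7.3]. Realizing in $j$, we find that $B\mathcal G$ is the homotopy pushout of $B\Gamma\leftarrow BH\to BR\times BJ$. Since $BR$ is contractible, $B\mathcal G\simeq Y_J$ under $B\Gamma$. The homotopy fibre of $B\Gamma\to B\mathcal G$ is the coset space $|S|$.

*Step 2: a chain map $\theta:C^Q(X_J)\to C(S)$.* Under the shuffle product, the normalized chains $C(\mathcal G)$ form a differential graded algebra, and $C(S)$ is a right module over it. For $r\in R_j$ and $x=H\gamma$ put $r_x=\gamma^{-1}r\gamma$. This is well defined because $H$ commutes with $R_j$.

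Let $e\in R_1$ be the linear path from $0$ to $1$. In $C(\mathcal G)$ we have
$$\partial e_x=m_x-1,\qquad e_xm_y=m_ye_{x*y},\qquad e_xe_x=0 .$$
The last identity holds because the two shuffle terms have opposite signs and $R$ is commutative. Also $o\,m_x=o$. By the Leibniz rule,
$$\theta(x_1,\dots,x_k)=o\,e_{x_1}\cdots e_{x_k}$$
is a well-defined chain map.

*Step 3: $\theta$ is a quasi-isomorphism.* Let $X^{[k]}\subset X_J^k$ be the set of tuples in which adjacent entries are distinct. Define
$$\mu_k:X^{[k]}\times R^k\to S,\qquad \mu_k(x,r)=o\,(r_1)_{x_1}\cdots(r_k)_{x_k}.$$
Let $S(k)$ be the union of the images of $\mu_0,\dots,\mu_k$. Let $\partial R^k$ consist of the tuples with some $r_i\in\mathbb Z$. A factor $(r_i)_{x_i}$ with $r_i\in\mathbb Z$ can be moved to the left and absorbed by $o$, and adjacent factors with equal subscripts can then be merged. So $\mu_k$ maps $X^{[k]}\times\partial R^k$ into $S(k-1)$.

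Let $\sigma_i$ act on $X^{[k]}\times R^k$ by replacing $r_i$ with $r_i-1$, and $x_h$ with $x_h*x_i$ for all $h<i$. The $\sigma_i$ commute, by self-distributivity. They generate a free action of $\mathbb Z^k$, and $\mu_k$ is invariant under it.

Fix $j$. Choose representatives for the nonzero classes of $R_j/\mathbb Z$ and for the cosets in $H\backslash\Gamma$. By the normal form theorem for amalgams, each element of $S_j$ is uniquely
$$o\,r_1\gamma_1r_2\gamma_2\cdots r_k\gamma_k,$$
where the $r_i$ and $\gamma_i$ are representatives and $\gamma_i\notin H$ for $i<k$. Putting $x_i=H\gamma_i\cdots\gamma_k$, we see that each element is uniquely $\mu_k(x,r)$ with $x\in X^{[k]}$ and all $r_i$ representatives. Hence $S=\bigcup_k S(k)$, and $\mu_k$ induces an isomorphism
$$C\big(X^{[k]}\times R^k,\;X^{[k]}\times\partial R^k\big)_{\mathbb Z^k}\;\cong\;C(S(k),S(k-1)).$$

Before coinvariants are taken, the left side is a complex of free $\mathbb Z[\mathbb Z^k]$-modules. By the Künneth theorem its homology is concentrated in degree $k$, with basis the cubes $x\times\prod_i[n_i,n_i+1]$, $n_i\in\mathbb Z$. The group $\mathbb Z^k$ permutes these cubes freely. So the homology is a free module, and the complex is equivariantly homotopy equivalent to it.

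Therefore $H_*(S(k),S(k-1))$ is concentrated in degree $k$, with basis $\{\theta(x):x\in X^{[k]}\}$. Filtering $C^Q$ by degree, we conclude that $\theta$ is a quasi-isomorphism.

*Step 4: the degree shift.* Replace $B\Gamma$ by a mapping cylinder, so that it contains $S^1\times BJ$. Let $\mathcal P\to Y_J$ be the path fibration. Since $\mathcal P$ is contractible, Steps 1–3 and excision give
$$H^Q_{k+1}(X_J)\cong H_{k+1}(\mathcal P|_{B\Gamma})\cong H_{k+2}(\mathcal P,\mathcal P|_{B\Gamma})\cong H_{k+2}\big((D^2,S^1)\times\Phi_J\big)\cong H_k(\Phi_J).$$
Each of these isomorphisms is natural in $J$. ∎

**Corollary 2.2.** *For every oriented 2-knot $F$ with group $\Gamma$, we have $H^Q_k(Q(F))\cong H_k(\Gamma)$ for $k=3,4$.*

*Proof.* The peripheral subgroup is generated by a meridian $m$, so Joyce's coset description [J] gives $Q(F)=\langle m\rangle\backslash\Gamma$. The meridian normally generates $\Gamma$, and $H_1(\Gamma)=\mathbb Z$, $H_2(\Gamma)=0$. Hence $Y$ is 2-connected. The Serre spectral sequence of the path fibration gives $H_{k-1}(\Omega Y)\cong H_k(Y)=H_k(\Gamma)$ for $k=3,4$. ∎

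See [N1] for earlier comparisons of third quandle homology with group homology.

## 3. Two lemmas on loop spaces

For a space or a chain complex, $P_u$ denotes the series of its unreduced homology. On nonnegatively graded complexes of free abelian groups with homology of finite type, $P_u$ is additive under direct sums and multiplicative under tensor products.

To see multiplicativity, note that such a complex is homotopy equivalent to a sum of shifts of $\mathbb Z$ and of complexes $\mathbb Z\xrightarrow{c}\mathbb Z$ with $c>0$. The latter has series $[u|c](1+t)$. The tensor product of the complexes for $c$ and $c'$ is equivalent to two copies of the complex for $\gcd(c,c')$, in adjacent degrees.

We use the Adams–Hilton theorem [AH] in the following form. Let $E$ be a CW complex with one 0-cell and no 1-cells. Then there is a quasi-isomorphism of differential graded algebras
$$(T(V),\partial)\to C_*(\Omega E),$$
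where $\Omega E$ is the Moore loop space. Here $T(V)$ is the tensor algebra with one generator of degree $j-1$ for each $j$-cell, $j>0$. The linear part of $\partial$ is the cellular differential, up to sign. Models of subcomplexes extend, so the model of a wedge may be taken to be the free product of the models.

**Lemma 3.1.** *If $Z_1,Z_2$ are simply connected CW complexes with homology of finite type, then*
$$\frac1{P_u(\Omega(Z_1\vee Z_2))}=\frac1{P_u(\Omega Z_1)}+\frac1{P_u(\Omega Z_2)}-1 .$$

*Proof.* As a chain complex, the free product of the two models is the direct sum of all alternating tensor products of their augmentation ideals. If these ideals have series $x$ and $y$, the sum has series $(1+x)(1+y)/(1-xy)$. This is the stated formula. ∎

**Lemma 3.2.** *Let $E$ be a 2-connected finite complex of dimension at most 5 with $H_5(E)=0$. Let $\Lambda$ be $S^3$ or a 3-dimensional lens space, and let $\iota:\Lambda\to E$ be injective on $H_3$. Then*
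$$P_u(\operatorname{hofib}\iota)=1+\frac{P_u(U)}{1-P_u(V)},$$
*where $U$ and $V$ are complexes whose only possibly nonzero homology groups are*
$$H_2(V)=H_3(E),\qquad H_3(V)=H_4(E),$$
$$H_1(U)=H_1(\Lambda),\qquad H_2(U)=H_3(E)/\iota_*H_3(\Lambda),\qquad H_3(U)=H_4(E).$$

*Proof.* We may assume that $E$ has one 0-cell and that its other cells have dimensions 3, 4 and 5. Its model $T(V)$ then has generators in degrees 2, 3 and 4. Decomposable elements have degree at least 4, so $\partial V\subset V$. Thus $V$ is a complex with the stated homology, and $P_u(T(V))=1/(1-P_u(V))$.

Give $\Lambda$ its usual structure with one cell in each dimension $0,\dots,3$, and let $\Lambda_2$ be the 2-skeleton. Since $E$ is 2-connected, we may assume that $\iota$ is constant on $\Lambda_2$. Let $\Phi\to\Lambda$ be the pullback of the Moore path fibration, so that $\Phi=\operatorname{hofib}\iota$. The monoid $\Omega E$ acts on $\Phi$ on the right, and $\Phi|_{\Lambda_2}=\Lambda_2\times\Omega E$.

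Lift the characteristic map of the 3-cell to a map $(D^3,S^2)\to(\Phi,\Lambda_2\times\Omega E)$. This gives a 3-chain $w$ in $\Phi$. Since $H_2(\Lambda_2)=0$ and $\Omega E$ is simply connected,
$$H_2(\Lambda_2\times\Omega E)=H_2(\Omega E)\cong\pi_3(E)\cong H_3(E).$$
Under these isomorphisms $[\partial w]$ corresponds to $\pm\iota_*[\Lambda]$. After changing $w$ by a chain in $\Lambda_2\times\Omega E$, we may assume that $\partial w$ lies over the 0-cell $e^0$ and is the image of a cycle $b\in V_2$.

The action of $\Omega E$ now gives a chain map
$$\big(C^{\rm cell}(\Lambda_2)\oplus\mathbb Zw\big)\otimes T(V)\longrightarrow C_*(\Phi),$$
where $\partial(w\otimes z)=e^0\otimes bz-w\otimes\partial z$. By the Künneth theorem, it restricts to a quasi-isomorphism from $C^{\rm cell}(\Lambda_2)\otimes T(V)$ to $C_*(\Lambda_2\times\Omega E)$. It is also a quasi-isomorphism on the quotients, because
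$$(D^3,S^2)\times\Omega E\to(\Phi,\Lambda_2\times\Omega E)$$
is a homology isomorphism by excision. So the chain map is a quasi-isomorphism.

Finally, write $e^0\otimes T(V)=\mathbb Z\oplus(V\otimes T(V))$. The source becomes $\mathbb Z\oplus(U\otimes T(V))$ with the tensor product differential, where
$$U=\widetilde C^{\rm cell}(\Lambda_2)\oplus(V\oplus\mathbb Zw),\qquad\partial w=b .$$
The class of $b$ has infinite order, so $U$ has the stated homology. ∎

## 4. The model for twist spins

From now on let $\Gamma=\pi\rtimes\langle m\rangle$, where $m$ has infinite order and $m^{-1}xm=\varphi(x)$. By Zeeman's fibration theorem [Z], $\Gamma$ is the group of $\tau^nK$ and $m$ is a meridian. The element $m^n$ is central, and $m$ commutes with $l$.

Take $J=1$ or $J=L$. For $x,y\in\pi$ we have $Hxy^{-1}my=H\varphi(xy^{-1})y$. So (K1) identifies $X_J$ with $Q(\tau^nK)$ or $Q_n(K)$, respectively. Proposition 2.1 gives
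$$H^Q_{k+1}(Q(\tau^nK))\cong H_k(\Omega Y),\qquad H^Q_{k+1}(Q_n(K))\cong H_k(\Phi_L).\tag{1}$$
As in Corollary 2.2, $Y$ is 2-connected. The space $Y_L$ is simply connected, by van Kampen's theorem.

Let $W$ be the mapping torus of the deck transformation of $M$. It is a closed orientable 4-manifold with $\pi_1W=\Gamma$, $H_1(W)=\mathbb Z$ and $\chi(W)=0$. By Poincaré duality,
$$H_2(W)=0,\qquad H_3(W)=\mathbb Z[M],\qquad H_4(W)=\mathbb Z.\tag{2}$$

Write $M_i,\Gamma_i,l_i,W_i,Y^i$ for the objects attached to the prime summand $K_i$. The manifold $M$ is the equivariant connected sum of the $M_i$. Hence $\pi=\pi_1*\dots*\pi_r$ and $l=l_1\cdots l_r$, and $\Gamma$ is the amalgam of the $\Gamma_i$ over $\langle m\rangle$. Thus $B\Gamma$ is the union of the $B\Gamma_i$ along a common circle, and
$$Y\simeq Y^1\vee\dots\vee Y^r.\tag{3}$$

A cyclic branched cover of a prime knot is irreducible; this is a standard consequence of the equivariant sphere theorem, see [P]. So if $\pi_i$ is infinite, then $M_i$ is aspherical and $W_i=B\Gamma_i$. By (2), $Y^i$ is then simply connected with reduced homology $\mathbb Z$ in degrees 3 and 4 only. It is therefore equivalent to $S^3$ with a 4-cell attached by a map of degree zero. We obtain
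$$Y^i\simeq S^3\vee S^4,\qquad 1-\frac1{P_u(\Omega Y^i)}=t^2(1+t)\qquad\text{if }N_i=\infty.\tag{4}$$

## 5. Summands with finite fundamental group

**Proposition 5.1.** *Let $K$ be prime, with $\pi$ of finite order $N$. Then*
$$1-\frac1{P_u(\Omega Y)}=[u|N]\,\frac{t^2(1+t)}{1-t+t^2}.\tag{5}$$
*If $(K,n)$ is exceptional, then*
$$P_u(\Phi_L)=\frac{1-t+[u|d]\,t+[u|\tfrac Ng]\,t^2}{1-t-[u|g]\,t^2-[u|q]\,t^3}.\tag{6}$$

*Proof.* By the orbifold theorem [BLP], the orbifold $S^3$ with cone angle $2\pi/n$ along $K$ is spherical. Its group $\Gamma/\langle m^n\rangle$ is therefore a subgroup of $SO(4)$, with $\pi$ acting freely and $M=S^3/\pi$. Choose coordinates $S^3\subset\mathbb C^2$ in which
$$m(z_1,z_2)=(z_1,\zeta z_2),$$
where $\zeta=e^{i\vartheta}$ is a primitive $n$-th root of unity.

The axis $C=\{z_2=0\}$ is a component of the preimage of the branch circle. Its stabilizer in $\pi$ is $L$, so its stabilizer in $\Gamma$ is $\langle m\rangle\times L$. Distinct translates of $C$ are disjoint great circles. The group $L$ acts freely on $C$, so it preserves the orientation of $C$. Hence $L$ acts by diagonal unitary matrices.

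*Step 1: a finite model.* Let $J=1$ or $J=L$. Put $H=\langle m\rangle\times J$, $\Lambda=S^3/J$ and $q_J=N/|J|$.

Let $\Gamma$ act on $\mathbb R$ by translations, through $\Gamma\to\Gamma/\pi=\mathbb Z$. Then $\Gamma$ acts freely on $\mathbb R\times S^3$ with quotient $W$. Put $\rho_s=\operatorname{diag}(1,e^{i\vartheta s})$. The change of coordinates
$$(s,v)\mapsto(s,\rho_s^{-1}v)$$
commutes with $J$, and it turns the action of $m$ into $(s,v)\mapsto(s+1,v)$. It therefore identifies the $q_J$-sheeted covering $(\mathbb R\times S^3)/H\to W$ with a map
$$f:S^1\times\Lambda\to W$$
in which the circle factor represents $m$.

Consider the $S^3$-bundle
$$(\mathbb R\times E\Gamma\times S^3)/\Gamma\longrightarrow(\mathbb R\times E\Gamma)/\Gamma=B\Gamma .$$
Represent $S^1\times BJ\to B\Gamma$ by an $H$-equivariant map $\mathbb R\times EJ\to\mathbb R\times E\Gamma$ over $\mathbb R$, where $m$ acts trivially on $EJ$. The same change of coordinates identifies the pulled-back bundle with $S^1\times(EJ\times_JS^3)$. So the bundle extends to an $S^3$-bundle over $Y_J$, by gluing in $D^2\times(EJ\times_JS^3)$.

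Forgetting the $E\Gamma$ and $EJ$ coordinates gives compatible homotopy equivalences on the pieces, because the actions on the remaining coordinates are free. So the total space of the extended bundle is equivalent to the finite 5-dimensional complex
$$E=W\cup_f(D^2\times\Lambda).$$
The part over $\{0\}\times BJ$ corresponds to $\{0\}\times\Lambda$. Restriction of a bundle is a homotopy pullback, so
$$\Phi_J\simeq\operatorname{hofib}(\iota:\Lambda\to E).$$

*Step 2: the homology of $E$.* We have $\pi_1E=\Gamma/\langle\!\langle m\rangle\!\rangle=1$ and $H_j(E,W)\cong H_{j-2}(\Lambda)$. The boundary map $H_2(E,W)\to H_1(W)$ is an isomorphism. The boundary map $H_5(E,W)\to H_4(W)$ is multiplication by $\pm\deg f=\pm q_J$. By (2), it follows that $E$ is 2-connected, that $H_5(E)=0$ and $H_4(E)=\mathbb Z/q_J$, and that there is an exact sequence
$$0\to\mathbb Z[M]\to H_3(E)\to J\to0.\tag{7}$$
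Moreover $\iota_*[\Lambda]=\pm q_J[M]$. So Lemma 3.2 applies.

For $J=1$ we get $H_2(V)=\mathbb Z$, $H_1(U)=0$ and $H_3(V)=H_2(U)=H_3(U)=\mathbb Z/N$. If $[u|N]=0$, then $P_u(\Omega Y)=1$. If $[u|N]=1$, then
$$P_u(\Omega Y)=1+\frac{t^2(1+t)^2}{1-t^2-t^3-t^4}=\frac{1-t+t^2}{1-t-t^3}.$$
This proves (5).

*Step 3: the extension (7).* Now let $(K,n)$ be exceptional and $J=L$. We claim that the torsion subgroup of $H_3(E)$ has order $g$.

This subgroup is isomorphic to the torsion subgroup of $H^4(E)$. The map $H^4(W)\to H^5(E,W)$ is multiplication by $\pm q$, so it is injective. Hence $H^4(E)$ is the cokernel of
$$H^3(W)\xrightarrow{f^*}H^3(S^1\times\Lambda)\to H^4(D^2\times\Lambda,S^1\times\Lambda).$$
By Poincaré–Lefschetz duality this composite is, up to sign,
$$\langle m\rangle=H_1(W)\xrightarrow{\ \operatorname{tr}\ }H_1(S^1\times\Lambda)=\langle m\rangle\times L\longrightarrow H_1(D^2\times\Lambda)=L .$$
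The first map is the transfer and the second is the projection.

The standard formula for the transfer is $\operatorname{tr}(m)=\prod\gamma^{-1}m^{\ell}\gamma$. The product runs over the cycles of $m$ on $\Gamma/H$, where $\ell$ is the length of the cycle and $\gamma H$ is one of its points. We identify $\Gamma/H$ with the set of the $q$ circles $\gamma C$. Every cycle length divides $n$. A cycle of length $n$ contributes the central element $m^n$, and the fixed circle $C$ contributes $m$.

Suppose that $C'\ne C$ lies in a cycle of length less than $n$. Then $C'$ is invariant under $\operatorname{diag}(1,\xi)$ for some $\xi\ne1$. Since $C'$ is disjoint from $C$, its plane is the graph $z_1=\lambda(z_2)$ of a real-linear map $\lambda$. Invariance gives $\lambda((\xi-1)z_2)=0$ for all $z_2$, so $\lambda=0$. Thus $C'$ is the circle $C^\perp=\{z_1=0\}$. There are two cases.

- Suppose $C^\perp$ is not a translate of $C$. Then $q\equiv1\pmod n$ and $\operatorname{tr}(m)=m^q$. The cokernel has order $d$.
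- Suppose $C^\perp=\gamma C$. Then $q\equiv2\pmod n$ and $\operatorname{tr}(m)=m^q\cdot(m^{-1}\gamma^{-1}m\gamma)$. The last factor lies in $H\cap\pi=L$. The isometry $\gamma$ interchanges $C$ and $C^\perp$, so this factor acts as $\operatorname{diag}(\zeta^{\pm1},\zeta^{-1})$ and has order $n$. The cokernel has order $d/n$.

In both cases the order is $g$, as claimed.

*Step 4: conclusion.* By (7), $H_3(E)$ has two generators $[M]$ and $y$ with a single relation $\kappa[M]+dy=0$, for some integer $\kappa$. Step 3 says that $\gcd(\kappa,d)=g$. Thus $H_3(E)\cong\mathbb Z\oplus\mathbb Z/g$.

The quotient $H_3(E)/\iota_*H_3(\Lambda)$ has relation matrix $\begin{pmatrix}\kappa&d\\ q&0\end{pmatrix}$. Its determinant is $-N$, and the gcd of its entries is $\gcd(g,q)=g$. So this quotient is $\mathbb Z/g\oplus\mathbb Z/(N/g)$. In Lemma 3.2 we therefore have
$$1-P_u(V)=(1+t)\big(1-t-[u|g]t^2-[u|q]t^3\big),$$
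$$P_u(U)=(1+t)\big([u|d]t+[u|g]t^2+[u|\tfrac Ng]t^2+[u|q]t^3\big).$$
Substituting gives (6). ∎

## 6. Proofs of the main results

*Proof of Theorem A.* Each $\Gamma_i$ is either the group of a closed aspherical manifold or a semidirect product of a finite group with $\mathbb Z$. So the simply connected spaces $Y$ and $Y_L$ have homology of finite type. The same then holds for their loop spaces and for $\Phi_L$. By (1), the quandle homology groups are finitely generated.

**Part 1.** Lemma 3.1, together with (3), (4) and (5), gives $1/P_u(\Omega Y)=D_u$. Now apply (1).

**Part 2.** If $d=\infty$, then $BL=S^1$ and $Y_L=Y\cup e^3$. Since $\pi_2Y=0$, we have $Y_L\simeq Y\vee S^3$ under $Y$. The map $BL\to Y_L$ is null-homotopic, so
$$\Phi_L\simeq S^1\times\Omega(Y\vee S^3).$$
Lemma 3.1 gives $P_u(\Phi_L)=(1+t)/(D_u-t^2)$.

By naturality in Proposition 2.1, the map on homology induced by the central extension corresponds to the map induced by $\Omega Y\to\Phi_L$. The latter map has a homotopy left inverse: project to $\Omega(Y\vee S^3)$ and collapse $S^3$.

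**Part 3.** If $d<\infty$, then $BL$ is acyclic with coefficients in $\mathbb Z[1/d]$. So $Y\to Y_L$ is a $\mathbb Z[1/d]$-homology equivalence of simply connected spaces, and $\Omega Y\to\Omega Y_L$ is one as well.

The fibration $\Omega Y_L\to\Phi_L\to BL$ has trivial homology local system, because $Y_L$ is simply connected. Its spectral sequence shows that $\Omega Y_L\to\Phi_L$ is also a $\mathbb Z[1/d]$-homology equivalence. Hence $P_u(\Phi_L)=P_u(\Omega Y)$ for the values of $u$ in question.

**Part 4.** Here $1<d<\infty$. In a free product, $l_1\cdots l_r$ has infinite order as soon as two of the $l_i$ are nontrivial. So exactly one is nontrivial, say $l_1$. By (K2), $K_1$ is the unique exceptional summand. If $r=1$, the result follows from (1) and (6).

Suppose $r>1$. By (K2), $n=2$ and the other summands are 2-bridge knots, so $N_i$ is odd for $i\ge2$. Also $d\in\{2,4\}$, so $u$ is a power of 2. Let $Y^1_L\subset Y_L$ be the model built from $\Gamma_1$ and $L$. By excision,
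$$H_*(Y_L,Y^1_L;\mathbb Z_{(2)})=\bigoplus_{i\ge2}H_*(B\Gamma_i,B\langle m\rangle;\mathbb Z_{(2)})=0 .$$
Both spaces are simply connected, so the inclusion induces a $\mathbb Z_{(2)}$-homology equivalence of loop spaces. Comparing Serre spectral sequences over $BL$, it also induces one between the two fibres $\Phi_L$. So the result follows from (1) and from (6) applied to $K_1$. ∎

*Proof of Corollary B.* For $n\ge6$ we have $a=1$, $s_u=0$ and $d=\infty$. Then $D_u=1-t^2-t^3$ for all $u$, so there is no torsion. Since $D_u-t^2=(1+t)(1-t-t^2)$, parts 1 and 2 give the last row.

For $n=3,4,5$ we have $a=0$, so $P_\infty=t$ and
$$\sum_k c_k(u)t^k=\frac{P_u-t}{1+t}.$$
In parts 1 and 3 this equals $[u|N]\sum f_kt^k$. That gives the homology of $Q(\tau^n3_1)$ and the 3-torsion for $X_4$ and $X_5$. Part 4 gives the following series.

| $(n,u)$ | $\sum_k c_k(u)t^k$ |
|---|---|
| $(3,2),\ (5,2)$ | $\sum\beta_kt^k$ |
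| $(3,4),\ (5,4)$ | $\sum f_kt^k$ |
| $(4,2)$ | $\sum_{k\ge2}\alpha_kt^k$ |
| $(4,4),\ (5,5)$ | $t^2/(1-t)$ |
| $(4,8)$ | $t^3/(1-t^2)$ |

For every other $u$ covered by part 4 the series is zero. The groups $H_k^Q(X_n)$ can be read off from these series. ∎

*Proof of Corollary C.* We have $t/D_u=t+(a+s_u)t^3+\cdots$, which gives the formula for $H_3^Q(Q(\tau^nK))$.

For the unknot, $Q_n(K)$ is a single point and $H_3^Q=0$. Now let $K$ be nontrivial.

- If $d=\infty$, part 2 shows that $H_3^Q(Q_n(K))$ has rank $a+1$.
- If $d=1$, then $Q_n(K)=Q(\tau^nK)$. All summands are nontrivial 2-bridge knots and $n=2$, so $N_i=\det K_i>1$ and the group is nonzero.
- If $1<d<\infty$, take a prime $u$ dividing $d$, and hence $N$. Part 4 gives $c_3(u)=[u|g]+[u|\frac Ng]\ge1$.

Finally, let $n\ge6$ and $r\ge1$. By (K2), $a=r$, $s_u=0$ and $d=\infty$. Then $D_u-t^2=(1+t)(1-t-rt^2)$ for all $u$, and part 2 gives the last assertion. ∎
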